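\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The sharp Sobolev threshold for compressible MHD]{Shock formation and the sharp Sobolev threshold\\ for 3D ideal compressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations of ideal compressible magnetohydrodynamics (MHD) in three dimensions are locally well-posed in $H^s$ for $s>\frac52$. An, Chen and Yin showed that they are ill-posed in $H^2$. We prove that the threshold is $\frac52$. Suppose that the sound speed and the Alfv\'en speed of a smooth datum agree at one point. Then, for every $s<\frac52$, there are smooth perturbations, arbitrarily small in $H^s$, for which no continuous solution exists beyond an arbitrarily short time. As a consequence, for $\frac32<s<\frac52$, a generic $H^s$ datum for which the difference of the two speeds changes sign has no H\"older continuous solution on any time interval. The cause is a shock. We construct an exact Alfv\'en wave of amplitude $a$ that carries a horizon for fast magnetosonic waves. A fast wave approaching the horizon is compressed exponentially and becomes a jump discontinuity at a time $O(a^{-1}\log\frac1a)$. Thus the classical lifespan bound for small data is also sharp up to a logarithm.
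\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetized plasma has two restoring forces, gas pressure and magnetic stress. Their strengths are measured by the sound speed $c$ and the Alfv\'en speed $c_A$. In the solar interior the first dominates and in the corona the second does, so there is an \emph{equipartition layer} in between, where $c=c_A$. On this layer the fast, slow and Alfv\'en waves that travel along the magnetic field all have the same speed. This paper shows that the layer decides how much Sobolev regularity the Cauchy problem for ideal compressible MHD requires.

The system is symmetric hyperbolic. By the theory of Kato \cite{Kato} and Majda \cite{Majda}, it is locally well-posed in $H^s(\R^3)$ for $s>\frac52$. For several closely related equations the exponent can be lowered by half a derivative. For scalar quasilinear wave equations, Smith--Tataru \cite{ST} reached $s>2$, which is optimal by Lindblad's counterexample \cite{Lindblad}. For the compressible Euler equations, $s>2$ suffices for the velocity and density when the transported quantities are more regular; see Disconzi--Luo--Mazzone--Speck \cite{DLMS}, Wang \cite{Wang} and Andersson--Zhang \cite{AZ}. For incompressible ideal MHD with a constant nonzero initial magnetic field, Giardi \cite{Giardi}, building on Zhang \cite{Zhang}, obtained existence and uniqueness for $s>2$.

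For compressible MHD, An--Chen--Yin \cite{ACY} proved shock formation for plane waves in a weak background field. From this they obtained smooth data, converging in $H^2$ to a constant state, whose solutions leave $H^1$ in finite time. Their theorem leaves a gap of half a derivative. In view of the results just quoted, one might expect that dispersion of the magnetosonic waves and the null structure of the Alfv\'en waves give well-posedness for all $s>2$, at least when the magnetic field does not vanish.

We show that no improvement on $\frac52$ is possible. Shocks form instantaneously in the whole range $s<\frac52$, near every datum that meets the equipartition layer.

\subsection{Main theorems}
We absorb the magnetic permeability into the field $B$ and write $U=(\varrho,u,B,S)$ for the density, velocity, magnetic field and entropy. The equations are
\begin{equation}\label{MHD}
\left\{\begin{aligned}
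&\partial_t\varrho+\dv(\varrho u)=0,\\
&\varrho(\partial_t+u\cdot\nabla)u+\nabla p+B\times\curl B=0,\\
&\partial_tB-\curl(u\times B)=0,\qquad \dv B=0,\\
&(\partial_t+u\cdot\nabla)S=0,
\end{aligned}\right.
\end{equation}
where $p=Ae^S\varrho^\gamma$ with $A>0$ and $\gamma>1$. The two speeds are $c=\sqrt{\gamma p/\varrho}$ and $c_A=|B|/\sqrt\varrho$.

A \emph{datum} is a continuous function $U_0$ on $\R^3$ with $\varrho>0$ and $\dv B=0$. A \emph{continuous solution} is a function $U$, continuous up to $t=0$ and with $\varrho>0$, that satisfies in distributions the conservation laws for mass, momentum, magnetic field and energy, together with
\[
\dv B=0,\qquad \partial_t(\varrho S)+\dv(\varrho Su)\ge0 .
\]
Classical solutions of \eqref{MHD} are continuous solutions. So are solutions in $L^\infty_tH^\sigma_{\rm loc}$ with $\sigma>\frac32$ and density bounded below. Indeed, these are H\"older continuous and lie in $H^1_{\rm loc}$ in space-time, so the chain rule applies. We write $\BB_R(x_0)$ for an open ball, and $\BB_R=\BB_R(0)$.

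\begin{thm}[\textbf{Shock formation}]\label{shock}
Let $\bar U$ be a constant state with $c=c_A$, and let $N\ge3$ be an integer. There is a constant $C$ with the following property. For every sufficiently small $a>0$ there are a time $T$ and a smooth datum $U_0$, equal to $\bar U$ outside $\BB_{CT}$, with
\[
\|U_0-\bar U\|_{H^N(\R^3)}\le Ca,\qquad T\le Ca^{-1}\log(1/a).
\]
There are also a relatively open set $\mathcal D\subset[0,T)\times\BB_{CT}$ and a smooth solution $U^*$ on $\mathcal D$, with initial value $U_0$ and $|U^*-\bar U|\le Ca$, such that:
\begin{itemize}
\item[i)] \textup{\textbf{(Formation of a jump)}} There is a ball $\BB'$, divided in two by a smooth surface $\Sigma$, with $\{t\}\times\BB'\subset\mathcal D$ for $t<T$ close to $T$. As $t\uparrow T$, $U^*(t)$ converges on $\BB'\setminus\Sigma$. The limit is continuous up to $\Sigma$ from each side, and its density jumps across $\Sigma$. In particular $\|\varrho^*(t)\|_{H^{1/2}(\BB')}\to\infty$.
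\item[ii)] \textup{\textbf{(Determinacy)}} Let $T'\le T$. Every continuous solution on $[0,T')\times\BB_{CT}$ with initial value $U_0$ equals $U^*$ on $\mathcal D\cap\{t<T'\}$.
\end{itemize}
Hence $U_0$ has no continuous solution on $[0,T]\times\BB_{CT}$.
\end{thm}

\begin{remark}
The energy method shows that these data have a smooth solution for a time at least $C^{-1}a^{-1}$. At equipartition, therefore, three-dimensional dispersion gains at most a logarithm over the one-dimensional lifespan.
\end{remark}

Rescaling these solutions gives the main result.

\begin{thm}[\textbf{$H^s$ ill-posedness for all $s<\frac52$}]\label{ill}
Let $U_0$ be any smooth datum with $c=c_A$ at some point $x_0$. Let $s<\frac52$ and $\varepsilon>0$. For each of the two properties below, there is a datum $\widetilde U_0$ having that property, equal to $U_0$ outside $\BB_\varepsilon(x_0)$, and satisfying $\|\widetilde U_0-U_0\|_{H^s\cap L^\infty}<\varepsilon$.
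\begin{itemize}
\item[i)] $\widetilde U_0$ is smooth and has no continuous solution on $[0,\varepsilon]\times\BB_\varepsilon(x_0)$.
\item[ii)] $\widetilde U_0$ is smooth away from $x_0$, the difference $\widetilde U_0-U_0$ lies in $H^{s'}$ for every $s'<\frac52$, and $\widetilde U_0$ has no continuous solution in any neighborhood of $(0,x_0)$ in $\{t\ge0\}$.
\end{itemize}
\end{thm}

The hypothesis holds whenever $c-c_A$ changes sign, and this is an open condition. Among such data, non-existence is typical.

\begin{thm}[\textbf{Generic non-existence}]\label{generic}
Let $U_\infty$ be any constant state with positive density, and let $\frac32<s<\frac52$. Among the data in $U_\infty+H^s(\R^3)$, let $\mathcal G$ be the nonempty open set on which $c-c_A$ takes both signs. Outside a meagre subset of $\mathcal G$, a datum in $\mathcal G$ has no locally H\"older continuous solution on $[0,T]\times\R^3$ for any $T>0$. In particular, it has no solution in $L^\infty([0,T];U_\infty+H^\sigma)$ with density bounded below, for any $\sigma>\frac32$.
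\end{thm}

\begin{remark}
The perturbations are small in $L^\infty$. So the threshold remains $\frac52$ if one admits only data whose magnetic field is bounded away from zero.
\end{remark}

\begin{remark}[\textbf{Scope}]
We do not treat the endpoint $s=\frac52$. Nor do we determine the threshold in the restricted class of data with $c\ne c_A$ everywhere, to which the examples of \cite{ACY} belong. As in \cite{ACY,Lindblad}, the shock is constructed in a domain of determinacy, and the solution may become singular earlier outside $\mathcal D$. The jump in Theorem \ref{shock} comes from a specially chosen profile, and we do not claim that its form is stable.
\end{remark}

\subsection{Difficulties and strategies}
A perturbation of amplitude $a$ at length scale $\eta$ has $H^s$ norm about $a\eta^{3/2-s}$. To reach every $s<\frac52$, we need a perturbation localized at unit scale in all three directions that breaks down in time $a^{-1-o(1)}$.

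\smallskip
\noindent$\bullet$ \textbf{Two families must cooperate.} A localized fast wave steepens but disperses. A localized Alfv\'en wave does not disperse, but it does not steepen either. We use the second to compress the first. Normalize $c=c_A=1$. A fast front whose normal makes an angle $\vartheta$ with $B$ has speed $\sqrt{1+\sin\vartheta}$, so it gains on the Alfv\'en wave at the rate $\vartheta/2+O(\vartheta^2)$. This linear dependence on $\vartheta$ occurs only at equipartition.

Suppose that, in its own frame, the Alfv\'en wave has a transverse field of size $a|x_1|$. A front at $x_1=X(t)<0$ then obeys $X'\approx\frac a2|X|$. The plane $x_1=0$ is a horizon, and the fronts accumulate on it. The width of a fast pulse decreases like $e^{-at/2}$, and we shall see that its amplitude increases like $e^{at/2}$. A pulse whose size is any fixed power of $a$ thus breaks in time $O(a^{-1}\log\frac1a)$.

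\smallskip
\noindent$\bullet$ \textbf{The rays must be trapped.} Fast rays move along the transverse field with speed about $\frac12$, and would normally leave the Alfv\'en wave in unit time. We make the transverse field nearly azimuthal, with constant strength on an annulus. The rays then circle the axis.

\smallskip
\noindent$\bullet$ \textbf{Three speeds merge at the horizon.} The spectral gap at the pulse is of size $a|X(t)|$ and closes exponentially. But the pulse narrows at the same rate. After division by the gap, the fast eigenvalue and its spectral projection are analytic, uniformly in time.

\smallskip
\noindent$\bullet$ \textbf{Loss of derivatives.} Without plane symmetry, the equations in characteristic coordinates lose tangential derivatives. One exact solution is enough for our purpose. We find it in a class of functions that are analytic along the fronts and Gevrey across them. In this class we may prescribe the positions of the fronts at the final time, and we make a whole interval of them coincide.

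\subsection{Main steps in the proof}\ 

\textbf{Step 1: Decomposition of waves (Section \ref{sec2}).} We write down the Alfv\'en wave and isolate the fast mode near its horizon.

\textbf{Step 2: The collapsing fast wave (Section \ref{sec3}).} We solve the full nonlinear system in a thin layer by a contraction argument, up to the time when the fronts meet.

\textbf{Step 3: Shock formation (Section \ref{sec4}).} We extend the initial values to $\R^3$ and show that they determine the solution in the layer, even among continuous solutions.

\textbf{Step 4: Ill-posedness (Sections \ref{sec5} and \ref{sec6}).} We make a given datum constant near $x_0$, insert rescaled copies of the construction, and apply Baire's theorem.

\subsection{Other related works}
Shock formation for one-dimensional systems was studied by John \cite{John}. For multidimensional Euler flows, see Christodoulou \cite{Chr}, Luk--Speck \cite{LS}, Buckmaster--Shkoller--Vicol \cite{BSV} and Klainerman--Wang--Yang--Yu \cite{KWYY}. The two-dimensional counterpart of \cite{ACY} is \cite{ACY2}. For incompressible flows, norm inflation at or below $H^{5/2}$ was proved by Bourgain--Li \cite{BL} and Luo \cite{Luo} for Euler, and by Wan--Ye--Yin \cite{WYY} for MHD without a background field. Those results rest on transport and stretching and involve no shock.

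Several of our ingredients are classical. Alfv\'en waves with constant $|B|$ are well-known exact solutions \cite{BH}. The degeneracy at $c=c_A$ is called the triple umbilic point; see Ludwig \cite{Ludwig} for the associated conical refraction and Webb--Brio--Zank \cite{WBZ} for weakly nonlinear models. The compression at the horizon is analogous to the blue-shift effect in general relativity, for which see \cite{Sbierski}. Solving for the characteristic fronts along with the solution is Alinhac's method of geometric blow-up \cite{Alinhac}. Analytic centered waves were constructed by Harabetian \cite{Har}, and our function spaces are a variant of Wagschal's \cite{Wagschal}. The uniqueness proof uses the relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP}, with Godunov's symmetrization \cite{God}.

\section{The Alfv\'en wave and the decomposition of waves}\label{sec2}

\subsection{Reduction}
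Rotations, Galilean transformations and changes of units preserve \eqref{MHD} and its continuous solutions. In Sections \ref{sec2}--\ref{sec4} we may therefore assume that the constant state has $\varrho=1$, $u=-e_1$, $B=e_1$ and $p=1/\gamma$. The solutions we construct have constant entropy. So we write $U=(\varrho,u,B)\in\R^7$ and $\bar U=(1,-e_1,e_1)$.

When $\dv B=0$, the system \eqref{MHD} is equivalent to
\begin{equation}\label{sys}
\partial_tU+\sum_{j=1}^3\A_j(U)\partial_jU=0,
\end{equation}
where $\A(U,\xi)=\sum\xi_j\A_j(U)$ acts on $\dot U=(\dot\varrho,\dot u,\dot B)$ by
\begin{equation}\label{symbol}
\A(U,\xi)\dot U=(u\cdot\xi)\dot U+
\begin{pmatrix}
\varrho\,\xi\cdot\dot u\\
\varrho^{\gamma-2}\dot\varrho\,\xi+\varrho^{-1}\big[(B\cdot\dot B)\xi-(B\cdot\xi)\dot B\big]\\
(\xi\cdot\dot u)B-(B\cdot\xi)\dot u
\end{pmatrix}.
\end{equation}
Every smooth solution of \eqref{sys} satisfies
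\begin{equation}\label{divtr}
\partial_t\dv B+\dv(u\dv B)=0 .
\end{equation}
The symbol has a symmetrizer independent of $\xi$. Hence its largest eigenvalue $\lambda(U,\xi)$ is subadditive and positively homogeneous in $\xi$. It equals $u\cdot\xi+c_f$, where the fast speed $c_f\ge0$ is given by
\begin{equation}\label{cf}
2c_f^2=(c^2+c_A^2)|\xi|^2+|\xi|\sqrt{(c^2-c_A^2)^2|\xi|^2+4c^2\varrho^{-1}|B\times\xi|^2}.
\end{equation}

Let $r=(x_2^2+x_3^2)^{1/2}$, $e_r=\nabla r$ and $e_\varphi=e_1\times e_r$. We identify an axisymmetric field with its restriction to the half-plane $\{x_3=0,\ x_2=r>0\}$. There $e_r=e_2$, $e_\varphi=e_3$ and
\begin{equation}\label{axi}
\partial_2U=\partial_rU,\qquad \partial_3U=r^{-1}JU,\qquad JU:=(0,e_1\times u,e_1\times B).
\end{equation}

Throughout, $a>0$ is small and
\begin{equation}\label{par}
a^{-1}\le T\le a^{-3/2},\qquad R=10T,\qquad h=a^6,\qquad \mu=hT/a .
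\end{equation}
Note that $\mu T\le a^2$. Constants $C$ do not depend on $a$ or $T$.

\subsection{An Alfv\'en wave with a horizon}
If $\dv B=0$ and $|B|=1$, then $(1,-B,B)$ is a stationary solution of \eqref{MHD}. We now construct a suitable field of this kind.

Fix $G\in C_c^\infty(-2,2)$ with $G(x_1)=x_1$ on $[-1,1]$. Fix a smooth function $\chi(r)$ with $0<\chi\le1$ for $r>0$ and
\[
\chi=r\ \text{ on }[0,\tfrac12],\qquad \chi=1\ \text{ on }[1,3],\qquad \chi=r^{-3/2}\ \text{ on }[4,\infty).
\]
Let $f$ be the regular solution of
\[
f''+f'/r+a^2\chi^2f=0,\qquad f(0)=1 .
\]
On $[0,\frac12]$ it is the Bessel function $J_0(ar^2/2)$. We have $rf'=-a^2\int_0^r\chi^2f\,r'dr'$, and $\chi^2r$ is integrable. Thus, as long as $f>0$, we have $0\le-f'\le Ca^2\min(r^3,r^{-1})$. It follows that $\frac12\le f\le1$ on $[0,2R]$. On this interval put
\begin{equation}\label{nk}
n=-\frac{f'}f,\qquad \nu=\frac n{a\chi},\qquad k=n'+\frac nr=a^2\chi^2+n^2 .
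\end{equation}
With $G=G(x_1)$, define
\begin{equation}\label{Bb}
\begin{gathered}
B_b=\big(1-\tfrac12G^2k\big)e_1+GG'n\,e_r-a\chi G\,\Omega\,e_\varphi,\qquad U_b=(1,-B_b,B_b),\\
\Omega=\Big(1+(1-G'^2)\nu^2-\tfrac14a^2\chi^2G^2(1+\nu^2)^2\Big)^{1/2}.
\end{gathered}
\end{equation}

\begin{lem}[\textbf{The Alfv\'en wave}]\label{bg}
$U_b$ is a smooth stationary solution of \eqref{MHD} on $\{r\le2R\}$. It equals $\bar U$ for $|x_1|\ge2$ and for $x_1=0$, and
\begin{equation}\label{bgest}
|\partial^\alpha(U_b-\bar U)|\le C_\alpha\,a\,(1+r)^{-3/2}.
\end{equation}
\end{lem}

\begin{proof}
For $r\le\frac12$ we have $\nu=(J_1/J_0)(ar^2/2)$ and $n=ar\nu$. Since $re_r$ and $re_\varphi$ are smooth, so is $B_b$, and \eqref{bgest} holds there.

For $\frac12\le r\le2R$, differentiating the last identity in \eqref{nk} gives $|n^{(j)}|\le C_ja^2r^{-1-j}$. Hence $|\nu^{(j)}|\le C_jar^{1/2}\le C_ja^{1/4}$. So $\Omega$ is close to $1$ and has bounded derivatives. This gives \eqref{bgest}, because $a^2r^{-1}\le Car^{-3/2}$.

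Finally, $\dv B_b=-GG'k+GG'(n'+n/r)=0$, and
\begin{equation}\label{az}
(a\chi G\Omega)^2=G^2\big(k-G'^2n^2-\tfrac14G^2k^2\big).
\end{equation}
The last identity gives $|B_b|=1$.
\end{proof}

\subsection{The fast mode near the horizon}
Consider points with $x_1=y$ near $0$ and $r$ near $2$. There $G=y$ and $\chi=1$, and $f$ solves Bessel's equation. So $f$ extends holomorphically to $|r-2|\le\frac12$, with $f=1+O(a^2)$ and $n=O(a^2)$. Put $d=-ay$. Then
\[
U_b(y,r)=\bar U+d\,(0,-\beta,\beta),\qquad \beta=\Big(\frac{yk}{2a},-\nu,\Omega\Big)=e_3-\nu e_2+O(y).
\]
For $v\in\mathbb C^7$ and $q\in\mathbb C$ define
\begin{equation}\label{M}
M(y,r,v,q)=\A\big(U_b(y,r)+dv,\ e_1-d(\nu-q)e_2\big).
\end{equation}
We also set
\[
\ee=\tfrac12(1,\,e_1-e_3,\,e_3),\qquad
\ell(v)=v_{u_1}+\tfrac{\gamma-2}4v_\varrho+\tfrac12v_{B_1}+\tfrac12v_{B_3},\qquad
\Gamma=\ell(\ee)=\tfrac{\gamma+4}8 .
\]
The unit vector $\ee$ is the polarization of the fast wave. The inequality $\Gamma>0$ expresses its genuine nonlinearity.

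\begin{lem}[\textbf{Uniform decomposition}]\label{spec}
On a polydisc centered at $(y,r,v,q)=(0,2,0,0)$ and independent of $a$, there are a scalar $\Lambda$, a rank-one projection $\Pi$ and a matrix $Q$ with the following properties. They are holomorphic, bounded uniformly in $a$, and real for real arguments. They satisfy
\begin{gather}
(M-d\Lambda)\Pi=0,\qquad (M-d\Lambda)Q=d(I-\Pi),\qquad \Pi Q=0,\label{alg}\\
\Lambda=\tfrac12+\ell(v)+O(|y|+|v|^2+|q|^2),\qquad \Pi=\ee\otimes\ee+O(|y|+|v|+|q|).\label{expn}
\end{gather}
For real arguments with $y<0$, the largest eigenvalue of $M$ is $d\Lambda$.
\end{lem}

\begin{proof}
Put $w=(0,-\beta,\beta)+v$ and $\omega=\nu-q$. Then $M=\A(\bar U+dw,e_1-d\omega e_2)$ is a holomorphic function of $(d,w,\omega)$ that does not involve $a$. We work near $d=0$, $w=(0,-e_3,e_3)$, $\omega=0$. Since $\nu=O(a)$, this gives uniformity in $a$.

The matrix $\A_1(\bar U)$ is symmetric, with eigenvalues $0,-1,-2$. Its kernel has the orthonormal basis
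\[
b_1=\tfrac1{\sqrt2}(1,e_1,0),\qquad b_2=\tfrac1{\sqrt2}(0,-e_2,e_2),\qquad b_3=\tfrac1{\sqrt2}(0,-e_3,e_3).
\]
Let $P$ be the Riesz projection of $M$ for the three eigenvalues near $0$. At $d=0$ it is the orthogonal projection $P_0$ onto this kernel, and $MP=PMP$ vanishes there. Hence $\widetilde M=MP/d$ is holomorphic, and
\[
\widetilde M|_{d=0}=P_0\big(\A_1'w-\omega\A_2(\bar U)\big)P_0 .
\]
Here $\A_1'w$ is the derivative of $\A_1$ at $\bar U$ in the direction $w$. By \eqref{symbol},
\begin{gather}
(\A_1'w)\dot U=w_{u_1}\dot U+
\begin{pmatrix}
w_\varrho\dot u_1\\
\big((\gamma-2)w_\varrho\dot\varrho-w_\varrho\dot B_1+w_B\cdot\dot B\big)e_1+(w_\varrho-w_{B_1})\dot B\\
\dot u_1w_B-w_{B_1}\dot u
\end{pmatrix},\label{A1p}\\
\A_j(\bar U)\dot U=\big(\dot u_j,\ (\dot\varrho+\dot B_1)e_j,\ \dot u_je_1\big),\qquad j=2,3.\label{A23}
\end{gather}
So at $y=0$ the matrix of $\widetilde M$ in the basis $b_1,b_2,b_3$ is
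\[
v_{u_1}I+\frac12
\begin{pmatrix}
(\gamma-1)v_\varrho&v_{B_2}-q&1+v_{B_3}\\
v_{B_2}-q&2v_{B_1}-v_\varrho&0\\
1+v_{B_3}&0&2v_{B_1}-v_\varrho
\end{pmatrix}.
\]
The terms containing $\nu$ have cancelled. For $v=0$, $q=0$ the eigenvalues are $\frac12,0,-\frac12$, and the first has the eigenvector $(b_1+b_3)/\sqrt2=\ee$.

Let $\Lambda$ be the simple eigenvalue of $\widetilde M$ near $\frac12$, and let $\Pi$ be its Riesz projection. First-order perturbation theory for the displayed matrix gives \eqref{expn}. Set
\[
Q=d\,(M-d\Lambda)^{-1}(I-P)+(\widetilde M-\Lambda)^{-1}(P-\Pi),
\]
where the inverses are taken on the ranges of $I-P$ and $P-\Pi$ respectively. Both inverses are holomorphic and bounded, and \eqref{alg} follows. The other eigenvalues of $M$ are $d$ times numbers near $0$ or $-\frac12$, or else they are near $-1$ or $-2$. This proves the last assertion.
\end{proof}

We also need the terms of order zero. By \eqref{axi}, an axisymmetric field $U=U_b+W$ solves \eqref{sys} if and only if
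\begin{equation}\label{Weq}
\partial_tW+\A_1(U)\partial_1W+\A_2(U)\partial_rW+DW=0,
\end{equation}
where the matrix $D$ is defined by
\[
DZ=r^{-1}\A_3(U)JZ+\sum_{j=1}^3\int_0^1\big(\A_j'(U_b+\tau W)Z\big)\,\partial_jU_b\,d\tau .
\]
With $W=dv$, the matrices $\A_2(U)$ and $D$ are uniformly bounded holomorphic functions of $(y,r,v)$. At $y=0$ we have $U=\bar U$ and $\partial_2U_b=\partial_3U_b=0$. Therefore
\begin{equation}\label{D0}
\A_2(U)=\A_2(\bar U)+O(y),\qquad D=D_0(r)+O(y),
\end{equation}
where $D_0Z=r^{-1}\A_3(\bar U)JZ+(\A_1'Z)(0,-b,b)$ and $b=\partial_1B_b(0,r)=ne_2-ae_3$.

Since $J\ee=\frac12(0,e_2,-e_2)$, formula \eqref{A23} gives $\A_3(\bar U)J\ee=0$ and $\A_2(\bar U)\ee=\frac12(0,e_2,0)$. Formula \eqref{A1p} gives $(\A_1'\ee)(0,-b,b)=\frac12(0,-ae_1,b)$. Hence
\begin{equation}\label{key}
\ee\cdot\A_2(\bar U)\ee=0,\qquad \ee\cdot D_0\ee=-\frac a2 .
\end{equation}
These identities say that the fast wave does not drift radially and that its amplitude grows like $e^{at/2}$.

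\section{Construction of the collapsing fast wave}\label{sec3}

\subsection{Characteristic coordinates}
We label the fast fronts by $z\in[0,6]$, with $z$ increasing towards the rear. Put
\[
\delta(t)=h^2e^{-at/2},\qquad \theta(t)=e^{-a(T-t)} .
\]
We seek the fronts and the perturbation in the form
\begin{equation}\label{ansatz}
x_1=X(t,z,r)=-\delta(t)f(r)\,e^{hY(t,z,r)},\qquad W=ah\,\theta(t)\delta(t)f(r)\,V(t,z,r).
\end{equation}
From now on $M,\Lambda,\Pi,Q,\A_2$ and $D$ are evaluated at
\begin{equation}\label{args}
y=X,\qquad v=h\theta e^{-hY}V,\qquad q=\frac haY_r .
\end{equation}
With $d=-aX$, we then have $W=dv$ and
\begin{equation}\label{Xder}
X_t=d\Big(\frac12-\frac haY_t\Big),\qquad X_z=-d\,\frac haY_z,\qquad X_r=d(\nu-q).
\end{equation}
In particular $M=\A(U,e_1-X_re_2)$. Up to a positive factor, $Y_z$ is the inverse density of the fronts used in \cite{Chr,ACY}.

Where $X_z\ne0$, the chain rule turns \eqref{Weq} into
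\begin{equation}\label{geo}
(M-X_t)V_z+X_z\T V=0,\qquad \T V:=V_t+\A_2V_r+\Big(\frac a2-n\A_2+D\Big)V .
\end{equation}
We shall solve the system
\begin{equation}\label{blow}
Y_t=-\frac ah\Big(\Lambda-\frac12\Big),\qquad \Pi\,\T V=0,\qquad (I-\Pi)V_z=\frac haY_z\,Q\,\T V .
\end{equation}
This system implies \eqref{geo}. Indeed, its first equation says that $X_t=d\Lambda$. By \eqref{alg}, the other two then give
\[
(M-X_t)V_z=d\,\frac haY_z(I-\Pi)\T V=-X_z\T V .
\]
No division by $Y_z$ occurs in \eqref{blow}.

Fix a function $g:[0,6]\to[0,1]$ of Gevrey class $2$, meaning $|g^{(m)}|\le C^{m+1}(m!)^2$, such that $g=0$ on $[0,1]$ and $\{g=1\}=[2,3]$. Put
\[
\sigma_0(z)=\Gamma^{-1}\int_0^zg(z')\,dz' .
\]
The solution will be close to $V=\sigma_0\ee$, $Y=z-\theta\Gamma\sigma_0$.

\subsection{Function spaces}
Let $r_0\in(0,\frac14)$ be a small constant, chosen below independently of $a$. We work on the box
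\[
\mathcal Q=\{0\le t\le T,\quad 0\le z\le6,\quad |r-2|\le2r_0\}.
\]
Put
\[
\Phi(\zeta)=\sum_{m\ge0}\frac{(\zeta/r_0)^m}{(m+1)^2},\qquad
\zeta(t,z)=\frac{r_0}4\Big(\frac{T-t}T+\frac z6\Big)\in\Big[0,\frac{r_0}2\Big].
\]
For $i,j\in\{0,1\}$, let $\mathcal B_{i,j}$ be the Banach space of smooth complex functions on $\mathcal Q$ with finite norm
\[
\|\phi\|_{i,j}=\sup_{\alpha=(\alpha_t,\alpha_z,\alpha_r)}\ \sup_{\mathcal Q}\
\frac{|\partial^\alpha\phi|}{\big((\alpha_z-j)_+\big)!\ \Phi^{(|\alpha|+i)}(\zeta)} .
\]
Since $\Phi^{(m)}(\zeta)\le2\,m!\,(2/r_0)^m$, these functions are real analytic in $(t,r)$ for each $z$. Write $I_t\phi=\int_T^t\phi\,dt'$ and $I_z\phi=\int_0^z\phi\,dz'$.

\begin{lem}\label{spaces}
There are an absolute constant $C_0$ and a constant $C=C(r_0)$ such that
\begin{gather}
\|\phi\psi\|_{i,j}\le C_0\|\phi\|_{0,j}\|\psi\|_{i,j},\qquad \|\phi\|_{i,0}\le\|\phi\|_{i,1},\qquad \|\phi\|_{1,j}\le\|\phi\|_{0,j},\label{s1}\\
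\|\phi_t\|_{1,j}\le\|\phi\|_{0,j},\qquad \|\phi_r\|_{1,j}\le\|\phi\|_{0,j},\qquad \|\phi_z\|_{1,0}\le\|\phi\|_{0,1},\label{s2}\\
\|I_t\phi\|_{0,j}\le CT\|\phi\|_{1,j},\qquad \|I_z\phi\|_{0,1}\le C\|\phi\|_{1,0}.\label{s3}
\end{gather}
\end{lem}

\begin{proof}
Write $\ll$ for coefficientwise domination of power series. The elementary bound
\[
\sum_{l=0}^m(l+1)^{-2}(m-l+1)^{-2}\le C_0(m+1)^{-2}
\]
gives $\Phi^2\ll C_0\Phi$. Differentiating gives $\Phi\Phi'\ll C_0\Phi'$. We also have
\[
((l-j)_+)!\,((m-j)_+)!\le((l+m-j)_+)! .
\]
So Leibniz's rule yields
\[
|\partial^\alpha(\phi\psi)|\le\|\phi\|_{0,j}\|\psi\|_{i,j}\,((\alpha_z-j)_+)!\ \big(\Phi\Phi^{(i)}\big)^{(|\alpha|)}(\zeta),
\]
which proves the product estimate. The rest of \eqref{s1} and \eqref{s2} follows from the definition and from $\Phi\ll4r_0\Phi'$.

Consider \eqref{s3}. If $\partial^\alpha$ contains a derivative in the variable of integration, the required bound follows directly from the definition. Otherwise it follows from
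\[
\int_t^T\Phi^{(m+1)}(\zeta(t',z))\,dt'\le\frac{4T}{r_0}\Phi^{(m)}(\zeta),\qquad
\int_0^z\Phi^{(m+1)}(\zeta(t,z'))\,dz'\le\frac{24}{r_0}\Phi^{(m)}(\zeta).\qedhere
\]
\end{proof}

We have $\|r-2\|_{0,1}\le4r_0$. Fix $r_0$ so small that $8C_0r_0$ is less than the radii of the polydisc in Section \ref{sec2}, and that $\|\sigma_0\|_{0,1}+\|g\|_{0,0}\le C$. The second condition can be met because $\Phi^{(m)}\ge m!\,r_0^{-m}(m+1)^{-2}$. We also have
\[
\|\theta\|_{0,1}+\|f\|_{0,1}+\|n\|_{0,1}\le C,\qquad \|\delta\|_{0,1}\le Ch^2 .
\]
By \eqref{s1}, small elements $y,v,q$ of $\mathcal B_{0,1}$ may be substituted into the Taylor series of $\Lambda,\Pi,Q,\A_2$ and $D$. The results depend holomorphically on these elements. The expansions \eqref{expn} and \eqref{D0} remain valid with absolute values replaced by $\|\cdot\|_{0,1}$.

\subsection{The fixed point}

\begin{prop}[\textbf{Solution in the layer}]\label{layer}
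For small $a$, the system \eqref{blow} has a real solution $(Y,V)$ on $\mathcal Q$ such that $V=0$ for $z\le1$ and
\begin{gather}
\|V-\sigma_0\ee\|_{0,1}\le Ca^2,\qquad \|Y-(z-\theta\Gamma\sigma_0)\|_{0,1}\le Ca^{1/2},\label{close}\\
Y_z=\big(1-\theta(t)g(z)\big)\big(1+O(a^{1/2})\big).\label{density}
\end{gather}
The arguments \eqref{args} satisfy $|y|+|v|+|q|\le C\mu$.
\end{prop}

\begin{proof}
We take $F=Y_t$ and $V$ as unknowns, and prescribe $Y$ at $t=T$ by setting
\[
Y=z-\Gamma\sigma_0+I_tF .
\]
Let $F_0=-a\theta\Gamma\sigma_0$, which corresponds to $Y=z-\theta\Gamma\sigma_0$. Let $(F,V)$ range over the unit ball of $(\mathcal B_{0,1})^8$ centered at $(F_0,\sigma_0\ee)$. By Lemma \ref{spaces},
\[
\|Y\|_{0,1}+\|Y_r\|_{0,1}+\|Y_z\|_{0,0}\le CT .
\]
Since $hT$ is small, the arguments \eqref{args} satisfy
\begin{equation}\label{small}
\|y\|_{0,1}\le Ch^2,\qquad \|v\|_{0,1}\le Ch,\qquad \|q\|_{0,1}\le C\mu .
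\end{equation}
It follows that $\|\T V\|_{1,1}+\|V_z\|_{1,0}\le C$.

\smallskip
\textbf{Step 1.} \emph{Reformulation.} For a vector $Z$, write $Z^\perp=Z-(\ee\cdot Z)\ee$. Let $\sigma=\ee\cdot V$ and
\[
\T_0=\partial_t+\A_2(\bar U)\partial_r+\frac a2-n\A_2(\bar U)+D_0 .
\]
By \eqref{key}, we have $\ee\cdot\T_0(\sigma\ee)=\sigma_t$.

The projection $\Pi$ is close to $\ee\otimes\ee$. So a vector $Z$ in its range vanishes as soon as $\ee\cdot Z=0$, and a vector $Z$ in its kernel vanishes as soon as $Z^\perp=0$. Hence \eqref{blow} is equivalent to
\begin{equation}\label{tri}
F=-a\theta\ell(V)+\mathcal R_1,\qquad \sigma_t=-\ee\cdot\T_0V^\perp+\mathcal R_2,\qquad V_z^\perp=\mathcal R_3,
\end{equation}
where
\begin{align*}
\mathcal R_1&=-\frac ah\Big(\Lambda-\frac12-\ell(v)\Big)-a\theta\big(e^{-hY}-1\big)\ell(V),\\
\mathcal R_2&=\ee\cdot(\T_0V-\Pi\,\T V),\qquad\quad
\mathcal R_3=\Big(\Pi V_z+\frac haY_z\,Q\,\T V\Big)^\perp .
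\end{align*}
From \eqref{expn}, \eqref{D0} and \eqref{small} we obtain
\begin{equation}\label{rem}
\|\mathcal R_1\|_{0,1}\le C\frac ah(h^2+\mu^2)+CahT\le C\mu T,\qquad
\|\mathcal R_2\|_{1,1}+\|\mathcal R_3\|_{1,0}\le C\mu .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Contraction.} Given $(F,V)$, compute the three remainders and define, in this order,
\[
\widetilde V^\perp=I_z\mathcal R_3,\qquad
\widetilde\sigma=\sigma_0+I_t\big(\mathcal R_2-\ee\cdot\T_0\widetilde V^\perp\big),\qquad
\widetilde F=-a\theta\ell(\widetilde V)+\mathcal R_1,
\]
where $\widetilde V=\widetilde\sigma\ee+\widetilde V^\perp$. Lemma \ref{spaces} and \eqref{rem} give
\[
\|\widetilde V^\perp\|_{0,1}\le C\mu,\qquad
\|\widetilde\sigma-\sigma_0\|_{0,1}+\|\widetilde F-F_0\|_{0,1}\le C\mu T\le Ca^2 .
\]
Thus $(F,V)\mapsto(\widetilde F,\widetilde V)$ is a holomorphic map of the unit ball into the concentric ball of radius $Ca^2$. By Cauchy's estimate it is a contraction on the closed ball of radius $\frac12$.

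The map preserves real functions. It also preserves the condition that $V=0$ for $z\le1$, because $\sigma_0$, $\mathcal R_2$ and $\mathcal R_3$ then vanish there. The fixed point therefore has both properties. It solves \eqref{tri}, and it satisfies \eqref{close} because $a^2T\le a^{1/2}$.

\smallskip
\textbf{Step 3.} \emph{The inverse density.} We have $F_z=-a\theta g+O(a^2)$, and $Y_z=1-g$ at $t=T$. Therefore
\[
Y_z=1-\theta g+O\big(a^2(T-t)\big).
\]
Since $aT\ge1$, concavity gives $1-\theta g\ge1-\theta\ge(T-t)/(2T)$. This proves \eqref{density}.
\end{proof}

\subsection{Return to the physical variables}
By \eqref{density}, $X_z<0$ for $t<T$. So $(t,z,r)$ and the azimuthal angle are smooth coordinates on the layer
\[
\mathcal L=\{(t,x):\ 0\le t<T,\ \ x_1=X(t,z,r),\ \ 0<z<6,\ \ |r-2|<2r_0\}.
\]
On $\mathcal L$, the field $U^*=U_b+W$ is a smooth solution of \eqref{sys}. It equals $U_b$ for $z\le1$.

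\begin{lem}\label{div}
We have $\dv B^*=0$ on $\mathcal L$. Hence $U^*$ solves \eqref{MHD}.
\end{lem}

\begin{proof}
In the coordinates $(t,z,r)$,
\[
X_z\dv B^*=\partial_zB_1^*-X_r\partial_zB_2^*+X_z(\partial_rB_2^*+B_2^*/r).
\]
This function is analytic in $(t,r)$ for each $z$. Let $z_*\ge1$ be maximal such that it vanishes for all $z\le z_*$, and suppose that $z_*<6$.

With $\xi=e_1-X_re_r$ we have
\[
(\partial_t+u^*\cdot\nabla)z=\frac{u^*\cdot\xi-X_t}{X_z}=\frac{c_f}{|X_z|}>0 .
\]
So particles cross the front $z=z_*$ from the side where $\dv B^*=0$. By \eqref{divtr}, $\dv B^*$ vanishes near the point $(t,z,r)=(T/2,z_*,2)$. By analyticity it vanishes for all $(t,r)$ and all $z$ near $z_*$. This contradicts the choice of $z_*$.
\end{proof}

\section{Proof of shock formation (Theorem \ref{shock})}\label{sec4}

\subsection{Initial data}
Take
\[
T=20(N+1)\,a^{-1}\log(1/a),
\]
which satisfies \eqref{par} for small $a$. Constants may now depend on $N$.

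We first cut off the Alfv\'en wave. Let $\omega_R(r)=\omega(r/R)$, where $\omega$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[\frac32,\infty)$. In the first two components of $B_b$, replace $n$ by $\omega_Rn$ and $k$ by $r^{-1}(r\omega_Rn)'$. Multiply the third component by $\omega_R$. The resulting field $B_R$ is divergence free on $\R^3$ and still satisfies \eqref{bgest}. Hence $U_R=(1,-B_R,B_R)$ satisfies $\|U_R-\bar U\|_{H^N}\le Ca$, and $U_R=U_b$ for $r\le R$.

Next we cut off the fast wave. At $t=0$ we have $Y_z\ge\frac12$. By \eqref{close}, each derivative of $Y$ and $V$ is bounded uniformly in $a$. The function $z(x_1,r)$ is defined by
\[
Y(0,z,r)=h^{-1}\log\frac{-x_1}{h^2f(r)},
\]
so its derivatives of order $m$ are $O(h^{-3m})$. By \eqref{ansatz}, the $x$-derivatives of $W(0)$ of order $m$ are therefore $O(h^{-3m}e^{-aT})$.

Extend $W(0)$ by zero ahead of the layer, and put $\psi=\int_{x_1}^0rW_{B_2}\,dx_1'$. By Lemma \ref{div},
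\[
(W_{B_1},W_{B_2})=r^{-1}(\partial_r\psi,-\partial_1\psi).
\]
Take a fixed cutoff in $(z,r)$ that equals $1$ on $\{z\le5,\ |r-2|\le r_0\}$ and vanishes near $z=6$ and near $|r-2|=2r_0$. Multiply $\psi$ and the other five components of $W(0)$ by it. This gives $W_0\in C_c^\infty(\R^3)$, supported where $z\ge1$, whose magnetic part is divergence free. Moreover,
\[
\|W_0\|_{H^N}\le Ch^{-3(N+1)}e^{-aT}=Ca^{2(N+1)} .
\]
We set $U_0=U_R+W_0$, with constant entropy. This datum has the size and support required in Theorem \ref{shock}.

\subsection{Uniqueness among continuous solutions}
For a smooth solution $U^*$ and a $C^1$ function $\Psi$, put
\[
\mathcal H[\Psi]=\partial_t\Psi+\lambda(U^*,\nabla\Psi).
\]
By subadditivity of $\lambda$, a product of positive functions with $\mathcal H<0$ again has $\mathcal H<0$.

\begin{lem}\label{uniq}
Let $\mathcal O$ be relatively open in $\{t\ge0\}$. Let $U^*$ be a smooth solution and $U$ a continuous solution on $\mathcal O$, with $U=U^*$ at $t=0$. Let $\mathcal S$ be the closure in $\mathcal O$ of $\{U\ne U^*\}$. Suppose that $\Psi\in C^1(\mathcal O)$ is positive, that $\mathcal H[\Psi]<0$, and that $\mathcal S\cap\{\Psi\ge m\}$ is compact for every $m>0$. Then $U=U^*$ on $\mathcal O$.
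\end{lem}

\begin{proof}
Here the entropy is allowed to vary. We use the variables $\mathsf u=(\varrho,\varrho u,B,\varrho S)$, whose fluxes are
\[
\mathsf f^j=\big(\varrho u_j,\ \ \varrho u_ju+(p+\tfrac12|B|^2)e_j-B_jB,\ \ u_jB-B_ju,\ \ \varrho Su_j\big).
\]
The energy and its flux are
\[
E=\tfrac12\varrho|u|^2+\tfrac12|B|^2+\frac p{\gamma-1},\qquad
\mathsf F^j=\big(E+p+\tfrac12|B|^2\big)u_j-(u\cdot B)B_j .
\]
Since $\gamma>1$, the Hessian $E''(\mathsf u)$ is positive definite. The last component of $\mathsf v=E'(\mathsf u)$ is positive. A direct computation gives Godunov's identity
\[
d\mathsf F^j=\mathsf v\cdot d\mathsf f^j+(u\cdot B)\,dB_j .
\]
Put $w=\mathsf u-\mathsf u^*$ and
\[
\mathcal E=E-E^*-\mathsf v^*\cdot w,\qquad
\mathsf q^j=\mathsf F^j-\mathsf F^{j*}-\mathsf v^*\cdot(\mathsf f^j-\mathsf f^{j*})-(u^*\cdot B^*)(B_j-B_j^*).
\]
By the identity, $\mathsf q^j=\frac12w\cdot\mathsf S^jw+O(|w|^3)$, where
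\[
\mathsf S^j=E''(\mathsf f^j)'+(u\cdot B)'\otimes B_j'=E''\big((\mathsf f^j)'+(0,B,u,0)\otimes B_j'\big).
\]
Primes denote derivatives in $\mathsf u$, evaluated at $\mathsf u^*$. The matrix $\mathsf S^j$ is the Hessian of $\mathsf q^j$, so it is symmetric. The matrices $(E'')^{-1}\mathsf S^j$ are the coefficients of \eqref{sys} with the entropy restored, written in the variables $\mathsf u$. Restoring the entropy only adds the eigenvalue $u\cdot\xi$. Hence
\begin{equation}\label{flux}
\mathcal E\,\partial_t\Psi+\mathsf q\cdot\nabla\Psi\le\tfrac12\mathcal H[\Psi]\ w\cdot E''w+O(|w|^3).
\end{equation}

The conservation laws and the entropy inequality give, in distributions and with summation over $j$,
\[
\partial_t\mathcal E+\dv\mathsf q\le-\partial_t\mathsf v^*\cdot w-\partial_j\mathsf v^*\cdot(\mathsf f^j-\mathsf f^{j*})-\partial_j(u^*\cdot B^*)(B_j-B_j^*).
\]
By the symmetry of $\mathsf S^j$, the part of the right side that is linear in $w$ equals
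\[
-w\cdot(E''\partial_t\mathsf u^*+\mathsf S^j\partial_j\mathsf u^*)=0 .
\]
Thus, near any compact set, $\partial_t\mathcal E+\dv\mathsf q\le K\mathcal E$ for some constant $K$.

Suppose that $\mathcal S\neq\emptyset$, and let $m=\max_{\mathcal S}\Psi$. Then $w=0$ on $\{\Psi=m\}$. Indeed, $d\Psi\ne0$, so each point of this set either has $t=0$ or is a limit of points with $\Psi>m$. By compactness, $w$ is uniformly small on $\{\Psi\ge m'\}$ when $m'<m$ is close to $m$. For such an $m'$, the right side of \eqref{flux} is negative wherever $w\ne0$ and $\Psi\ge m'$.

Test the inequality for $\mathcal E$ with $e^{-Kt}(\Psi-m')_+$. This is allowed because $\mathcal E$ and $\mathsf q$ are continuous, and vanish outside $\mathcal S$ and at $t=0$. We obtain
\[
\iint_{\{\Psi>m'\}}e^{-Kt}\big(\mathcal E\,\partial_t\Psi+\mathsf q\cdot\nabla\Psi\big)\,dx\,dt\ge0 .
\]
So $w=0$ on $\{\Psi>m'\}$, which contradicts the definition of $m$.
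\end{proof}

\subsection{The domain of determinacy}
Let $T'\le T$, and let $U$ be a continuous solution on $[0,T')\times\BB_R$ with initial value $U_0$.

\smallskip
\textbf{Step 1.} \emph{The region ahead of the fast wave.} With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
\[
\Xi(t,r)=-\delta(t)f(r)\exp\Big(h\Big(\frac34-\frac t{4T}\Big)\Big),\qquad
\mathcal O_1=\{0\le t<T',\ \langle x\rangle+3t<R,\ x_1>\Xi\}.
\]
By \eqref{close}, $Y=z+O(a^{1/2})$ for $z\le1$. Since $Y$ increases with $z$,
\begin{equation}\label{overlap}
\mathcal L\cap\{t<T',\ z<\tfrac14\}\ \subset\ \mathcal L\cap\mathcal O_1\ \subset\ \{z<1\}.
\end{equation}
In particular $U_0=U_b$ on the initial slice of $\mathcal O_1$. We apply Lemma \ref{uniq} to $U_b$ and $U$ on $\mathcal O_1$, with
\[
\Psi=(T'-t)\cdot(R-\langle x\rangle-3t)\cdot e^{-t}(x_1-\Xi).
\]
The sets $\{\Psi\ge m\}$ are compact. The first two factors have $\mathcal H<0$, because $\lambda(U_b,\xi)\le(1+\sqrt2)|\xi|$.

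For the third factor, \eqref{cf} and $|B_b|=1$ give
\[
\lambda(U_b,\xi)=\sqrt{|\xi|^2+|\xi||B_b\times\xi|}-B_b\cdot\xi\le\tfrac12|\xi-B_b|+\tfrac12|\xi-B_b|^2 .
\]
Take $\xi=\nabla(x_1-\Xi)=e_1+n\Xi\,e_r$. At $x_1=\Xi$, the radial components of $\xi$ and $B_b$ agree. By \eqref{az}, at such a point
\[
|\xi-B_b|^2=\Xi^2(k-n^2)=a^2\chi^2\Xi^2\le a^2\Xi^2 .
\]
Together with \eqref{bgest}, this shows that for $x_1>\Xi$
\[
\lambda(U_b,\xi)\le\frac a2|\Xi|+a^2\Xi^2+Ca(x_1-\Xi).
\]
On the other hand, $\Xi_t=|\Xi|\big(\frac a2+\frac h{4T}\big)$ and $|\Xi|\le2h^2$. Therefore
\[
e^t\,\mathcal H\big[e^{-t}(x_1-\Xi)\big]\le-(1-Ca)(x_1-\Xi)-|\Xi|\Big(\frac h{4T}-2a^2h^2\Big)<0 .
\]
We conclude that $U=U_b$ on $\mathcal O_1$.

\smallskip
\textbf{Step 2.} \emph{The layer.} Put
\[
\Psi_*=5-z-\frac t{2T}-\frac{5(r-2)^2}{r_0^2},\qquad \mathcal O_2=\mathcal L\cap\{t<T',\ \Psi_*>0\}.
\]
On $\mathcal O_2$ we have $z<5$ and $|r-2|<r_0$. So $U_0=U^*$ on its initial slice. By Step 1 and \eqref{overlap}, $U=U^*$ for $z<\frac14$. Hence $\Psi=(T'-t)\Psi_*$ satisfies the compactness hypothesis of Lemma \ref{uniq}.

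It remains to compute $\mathcal H[\Psi_*]$. Let $\kappa=10(r-2)/r_0^2$. In the physical variables,
\[
\partial_t\Psi_*=-\frac1{2T}-\frac{X_t}{|X_z|},\qquad
\nabla\Psi_*=\frac{e_1-X_re_r}{|X_z|}-\kappa e_r=\frac{e_1-d(\nu-q')e_r}{|X_z|},
\]
where $q'=q-\kappa hY_z/a$ by \eqref{Xder}. Lemma \ref{spec} now gives
\[
\mathcal H[\Psi_*]=-\frac1{2T}+\frac a{hY_z}\big(\Lambda(y,r,v,q')-\Lambda(y,r,v,q)\big).
\]
By \eqref{expn} and Proposition \ref{layer}, $\partial_q\Lambda=O(\mu)$ between $q$ and $q'$. Since $\mu T\le a^2$, we obtain
\[
\mathcal H[\Psi_*]\le-\frac1{2T}+C\mu<0 .
\]
So $U=U^*$ on $\mathcal O_2$.

\subsection{Shock formation}
Let $\mathcal D=\mathcal O_1\cup\mathcal O_2$ with $T'=T$, and set $U^*=U_b$ on $\mathcal O_1$. This is consistent by \eqref{overlap}, and $|U^*-\bar U|\le Ca$. We have just proved assertion ii) of Theorem \ref{shock}.

The set $\mathcal D$ contains all points of the layer with $z<4$ and $|r-2|\le r_0/4$. As functions of $(t,z,r)$, both $X$ and $U^*$ are smooth up to $t=T$. At that time $Y_z=1-g$. So $X(T,\cdot,r)$ is constant on $[2,3]$, and strictly decreasing on $[0,2]$ and on $[3,6]$. All fronts with $2\le z\le3$ therefore arrive on the same surface
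\[
\Sigma=\{x_1=X(T,2,r)\}.
\]

Let $\BB'$ be a small ball centered at a point of $\Sigma$ with $r=2$. Then $\{t\}\times\BB'\subset\mathcal D$ for $t<T$ close to $T$. For $x\in\BB'\setminus\Sigma$, the label $z(t,x)$ converges as $t\uparrow T$ to the unique solution of $X(T,z,r)=x_1$. This limit is continuous on each side of $\Sigma$, with boundary values $2$ and $3$. Thus $U^*(t)$ converges as claimed. By \eqref{ansatz} and \eqref{close}, the jump of the density is
\[
ah\,\delta(T)f(r)\Big(\frac1{2\Gamma}+O(a^2)\Big)>0 .
\]
A function with such a jump is not in $H^{1/2}(\BB')$. Fatou's lemma, applied to the Gagliardo seminorm, gives $\|\varrho^*(t)\|_{H^{1/2}(\BB')}\to\infty$. This proves i).

Undoing the normalization of Section \ref{sec2} changes only the constant $C$. This completes the proof of Theorem \ref{shock}.\qed

\section{Proof of $H^s$ ill-posedness (Theorem \ref{ill})}\label{sec5}
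We may assume that $x_0=0$ and $\frac32<s<\frac52$, so that $H^s\subset L^\infty$. Put $\bar U=U_0(0)$.

\subsection{Making the datum constant near a point}
We have $B_0-\bar B=\curl\mathbf a$, where
\[
\mathbf a(x)=\int_0^1\big(B_0(\tau x)-\bar B\big)\times\tau x\,d\tau=O(|x|^2).
\]
Fix $\omega\in C_c^\infty(\BB_2)$ with $0\le\omega\le1$ and $\omega=1$ on $\BB_1$. For small $l>0$, subtract $\curl(\omega(x/l)\mathbf a)$ from $B_0$. Subtract $\omega(x/l)(U_0-\bar U)$ from the other components.

The result is a smooth datum $U_0^l$. It equals $\bar U$ on $\BB_l$ and $U_0$ outside $\BB_{2l}$. The difference $U_0^l-U_0$ has the form $l\,Z_l(x/l)$, with $Z_l$ supported in $\BB_2$ and bounded in $C^3$. Hence
\[
\|U_0^l-U_0\|_{H^s}\le Cl^{5/2-s}.
\]
Fix $l<\varepsilon/2$ so that $\|U_0^l-U_0\|_{H^s\cap L^\infty}<\varepsilon/2$.

\subsection{Inserting the shocks}
Let $\bar U+w_a$ be the datum given by Theorem \ref{shock} with $N=3$. The equations are invariant under $(t,x)\mapsto(\eta t,\eta x)$. Take
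\[
\eta=\frac a{\log^2(1/a)},\qquad \widetilde w_a(x)=w_a(x/\eta).
\]
For $\frac32<s'<\frac52$ we have
\begin{equation}\label{scaled}
\|\widetilde w_a\|_{H^{s'}}\le Ca\,\eta^{3/2-s'}\le Ca^{5/2-s'}\log^2(1/a).
\end{equation}
The rescaled shock time and the rescaled radius are both at most $\tau_a=C/\log(1/a)$. So $\widetilde w_a$ is supported in $\BB_{\tau_a}$. Moreover, a datum that equals $\bar U+\widetilde w_a$ on $\BB_{\tau_a}$ has no continuous solution on $[0,\tau_a]\times\BB_{\tau_a}$.

For small $a$, the datum $\widetilde U_0=U_0^l+\widetilde w_a$ proves i).

For ii), choose disjoint balls $\BB_{l_j}(x^{(j)})\subset\BB_l\setminus\{0\}$ with $x^{(j)}\to0$ and $l_j\to0$. For $j\ge1$, choose $a_j\le2^{-j}$ so small that $\tau_{a_j}<l_j$ and $\|\widetilde w_{a_j}\|_{H^s\cap L^\infty}<2^{-j-1}\varepsilon$. Set
\[
\widetilde U_0=U_0^l+\sum_{j\ge1}\widetilde w_{a_j}(\,\cdot-x^{(j)}).
\]
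By \eqref{scaled}, the series converges in every $H^{s'}$ with $s'<\frac52$. It is locally finite away from the origin. Every neighborhood of $(0,0)$ in $\{t\ge0\}$ contains one of the cylinders $[0,\tau_{a_j}]\times\BB_{\tau_{a_j}}(x^{(j)})$, and no continuous solution exists on that cylinder.\qed

\section{Proof of generic non-existence (Theorem \ref{generic})}\label{sec6}
Since $s>\frac32$, the set $\mathcal G$ is open in the complete metric space $\{U_0\in U_\infty+H^s:\dv B=0\}$. So it is a Baire space. It is nonempty, because $c$ can be given any positive value by changing $S$, and we can do this in a region where $B\ne0$.

For integers $m,j\ge1$, let $\mathcal G_m$ be the open set of data for which $c-c_A$ takes both signs in $\BB_m$. Let $\mathcal F_{m,j}$ be the set of data that have a continuous solution on $[0,1/j]\times\BB_m$ with $\varrho\ge1/j$ and with $C^{0,1/j}$ norm at most $j$. By the Arzel\`a--Ascoli theorem, $\mathcal F_{m,j}$ is closed, since a uniform limit of such solutions is again one.

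We claim that $\mathcal F_{m,j}\cap\mathcal G_m$ is nowhere dense. By mollification, every nonempty open subset of $\mathcal G_m$ contains a smooth datum. By the intermediate value theorem, this datum has $c=c_A$ at some $x_0\in\BB_m$. Apply Theorem \ref{ill} i) with $\varepsilon<1/j$ so small that $\BB_\varepsilon(x_0)\subset\BB_m$ and that $\widetilde U_0$ stays in the open subset. Then $\widetilde U_0\notin\mathcal F_{m,j}$, which proves the claim.

Every datum in $\mathcal G$ that has a locally H\"older continuous solution lies in one of the countably many sets $\mathcal F_{m,j}\cap\mathcal G_m$. These data therefore form a meagre set.\qed

\end{document}
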